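\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rufpp}{\textsf{Round-UFPP}}
\newcommand{\cmax}{c_{\max}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Online Algorithms for Scheduling\\ Unsplittable Flows on Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online \rufpp, in which flows arrive on a capacitated path and must be assigned at once to as few feasible rounds as possible. Without the no-bottleneck assumption, Jahanjou, Kantor and Rajaraman obtained the competitive ratio $O(\min(\log m,\log\log\cmax))$, where $m$ is the number of edges and the capacities lie in $[1,\cmax]$. We determine the optimal ratio for every pair $(m,\cmax)$. It is
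\[
\Theta\Big(\frac{\log L}{\log\log L}+\log\log\min(m,\cmax)\Big),\qquad L=\min(m,\log\cmax).
\]
In particular, the optimal ratio in terms of $\cmax$ alone is $\Theta(\log\log\cmax)$, which answers a question of those authors. We also give an online algorithm whose guarantee does not depend on the path. It schedules $n$ flows with optimum $\chi$ in $O(\chi\log(2+n/\chi))$ rounds, so it is $O(\log n)$-competitive, and this bound is optimal too. Our algorithms are deterministic and run in polynomial time. Our lower bounds hold for randomized algorithms.
\end{abstract}

\section{Introduction}
An instance of \rufpp, also called \emph{capacitated interval coloring}, consists of a path with $m$ capacitated edges and a set of $n$ flows. Each flow has a subpath and a size. A set of flows is feasible if, on every edge, the sizes of the flows using it add up to at most its capacity. The task is to partition the flows into the fewest feasible sets, called \emph{rounds} or \emph{colors}. In an optical network, for example, flows are connection requests and rounds are frequencies.

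Much of the literature makes the no-bottleneck assumption (NBA), under which no flow is larger than the smallest capacity of the path. We do not make this assumption.

We consider the online problem. The path and its capacities are known in advance, the flows arrive one by one, and each flow must be given its final round when it arrives. An algorithm is $r$-competitive if on every input its expected number of rounds is at most $r$ times the optimum. Randomized algorithms face an oblivious adversary.

\subsection{Previous work}
When all sizes and capacities are equal, the problem is online interval coloring, whose optimal ratio is $3$ by a theorem of Kierstead and Trotter~\cite{KT}. Constant ratios are also known for uniform capacities~\cite{AE} and under the NBA~\cite{EEL}. For general instances, Epstein, Erlebach and Levin~\cite{EEL} gave an $O(\log\cmax)$-competitive algorithm. They also proved deterministic lower bounds of $\Omega(\log\log\log\cmax)$ and $\Omega(\log\log m)$ (they write $n$ for the length of the path).

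Jahanjou, Kantor and Rajaraman~\cite{JKR} improved the online ratio to $O(\min(\log m,\log\log\cmax))$, using the rectangles that Bonsma, Schulz and Wiese~\cite{BSW} associate with large flows. They obtained the ratio $O(\log n)$ only offline. They asked whether the online ratio can be brought down to $O(\log\log\log\cmax)$ or the lower bound can be raised. Kar, Khan and Wiese~\cite{KKW} later gave an offline $O(\log\log\min(n,m))$-approximation.

In online graph coloring, forests on $n$ vertices need $\Omega(\log n)$ colors~\cite{Bean}. Albers and Schraink~\cite{AS} extended this to chordal graphs and randomized algorithms. Bartal and Leonardi~\cite{BL} proved a lower bound of $\Omega(\log m/\log\log m)$ for coloring paths in a known tree with $m$ edges. Irani~\cite{Irani} showed that First-Fit uses $O(d\log n)$ colors on $d$-degenerate graphs. Her bound does not help here, because two rounds of flows can already form a large complete bipartite conflict graph.

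\subsection{Our results}
Let $\chi$ be the optimal number of rounds, and put
\[
L=\min(m,\log\cmax),\qquad \rho(m,\cmax)=\frac{\log L}{\log\log L}+\log\log\min(m,\cmax).
\]
Logarithms are to base $2$. In asymptotic expressions they are taken to be at least $1$.

\begin{itemize}
\item In \S\ref{sec:static}, we give an $O(\rho(m,\cmax))$-competitive algorithm.
\item In \S\ref{sec:dynamic}, we give an online algorithm that uses $O(\chi\log(2+n/\chi))$ rounds on every path, without knowing $n$ or $\chi$. A single algorithm attains both bounds (Theorem~\ref{thm:upper}).
\item In \S\ref{sec:lower}, we show that both bounds are optimal, even with randomization (Theorem~\ref{thm:lower}). The first is optimal for every pair $(m,\cmax)$. The second is optimal for every $n$ and every bound on $\chi$ between $2$ and $n$.
\end{itemize}
In terms of one parameter at a time, the optimal ratios are therefore
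\[
\Theta(\log n),\qquad \Theta(\log m/\log\log m),\qquad \Theta(\log\log\cmax).
\]

The main obstacle to the $O(\log n)$ bound is that the adversary can concentrate its flows in any part of a very long path. The decomposition of the path must therefore be refined online, and each refinement cuts through flows that are already colored. We handle these flows with a version of First-Fit that can forget entire color classes.

\section{Preliminaries}
The edges are $1,\dots,m$ from left to right, with capacities $c_e\in[1,\cmax]$. A flow $f$ uses an interval $P_f$ of edges. Its \emph{bottleneck capacity} is $b_f=\min_{e\in P_f}c_e$, its size is $\sigma_f\in(0,b_f]$, and its \emph{slack} is $\lambda_f=b_f-\sigma_f$. The flow is \emph{small} if $\sigma_f\le b_f/4$ and \emph{large} otherwise.

The \emph{load} of a family of intervals is the largest number of them that share a point. First-Fit gives each arriving interval the first color not used on an interval that it meets. We rely on three known results.

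\begin{lemma}\label{lem:known}
\leavevmode
\begin{enumerate}
\item[(a)] First-Fit uses at most $8k$ colors on intervals of load at most $k$, in any order~\cite{NS}. (The first linear bound is due to Kierstead~\cite{Kie}.)
\item[(b)] \rufpp\ with only small flows has a deterministic $O(1)$-competitive algorithm~\cite{EEL}; see also~\cite[\S3]{JKR}.
\item[(c)] \rufpp\ has a deterministic $O(\log L)$-competitive algorithm~\cite{JKR}.
\end{enumerate}
\end{lemma}

Following~\cite{BSW,JKR}, we associate with $f$ the rectangle $R_f=P_f\times(\lambda_f,b_f]$. Two flows \emph{conflict} if their rectangles intersect. A coloring is \emph{proper} if conflicting flows have different colors. Each class of a proper coloring is feasible, since above an edge $e$ its rectangles occupy disjoint parts of $(0,c_e]$.

The \emph{depth} of a set of flows is the largest number of their rectangles that share a point. The next reduction is standard and is proved in the appendix.

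\begin{lemma}\label{lem:reduce}
Suppose that, given $w$, we can properly color any $n$ large flows of depth at most $w$ online with $O(w\varphi)$ colors, where $\varphi\ge1$ depends only on the path. Then online \rufpp\ can be solved with $O(\chi\varphi)$ rounds. Likewise, a bound of $O(w\log(2+n/w))$ colors yields $O(\chi\log(2+n/\chi))$ rounds.
\end{lemma}

Accordingly, in designing our algorithms we assume that all flows are large and that an integer bound $w$ on their depth is given.

Let $T$ be the Cartesian tree~\cite{Vui} of the capacities. Its nodes are the edges of the path. Its root is an edge of minimum capacity, and the two subtrees are built recursively from the edges to the left and to the right of the root. We draw the root at the top, so capacities do not decrease downwards. A node counts as its own ancestor and descendant. The descendants of a node $z$ form an interval $X_z$ of the path.

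\begin{definition}
The \emph{anchor} $a_f$ of a flow $f$ is the lowest common ancestor of the edges of $P_f$. It belongs to $P_f$ and has capacity $b_f$. The \emph{stem} and the \emph{range} of $f$ are
\[
U_f=\{z: z\text{ is an ancestor of }a_f,\ c_z>\lambda_f\},\qquad
D_f=U_f\cup\{z\in X_{a_f}: X_z\cap P_f\ne\emptyset\}.
\]
\end{definition}
The stem is a path going up from $a_f$. The range is connected in $T$ and contains $P_f$ and $U_f$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $f$ and $g$ conflict, then $P_f\cap P_g\neq\emptyset$, $U_f\cap U_g\ne\emptyset$, $a_f\in D_g$ and $a_g\in D_f$.
\item[(b)] For any nodes $x,z$, at most $w$ flows $f$ have $x\in P_f$ and $z\in U_f$.
\item[(c)] For any nodes $x,z$, at most $2w$ flows $f$ have $x\in U_f$ and $z\in D_f\setminus U_f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(e,y)\in R_f\cap R_g$. Both anchors are ancestors of $e$, so we may assume that $a_f$ is an ancestor of $a_g$. Since $\lambda_g<y\le b_f$, we have $a_f\in U_g$. Since $e\in X_{a_g}\cap P_f$, we have $a_g\in D_f$.

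(b) The rectangles of these flows all contain $(x,c_z)$.

(c) Here $z$ is a proper descendant of $a_f$. The interval $P_f$ meets $X_z$ and contains $a_f\notin X_z$, so it contains one of the two end edges of $X_z$. Apply (b) to each of these edges together with $x$.
\end{proof}

\section{An algorithm in terms of $m$ and $\cmax$}\label{sec:static}
In this section, we color the flows with $O(w(\log\log m+\log L/\log\log L))$ colors. The two terms come from two classes of flows, which receive disjoint sets of colors.

The \emph{rank} of a node $z$ is $\lfloor\log|X_z|\rfloor$. Ranks do not decrease upwards, and at most one child of a node has the same rank as that node. Hence the maximal connected sets of nodes of equal rank are vertical paths, which we call \emph{spines}. A flow is \emph{local} if its stem lies in one spine, and \emph{crossing} otherwise.

\subsection{Crossing flows}
We apply a dyadic classification, similar to that of~\cite{JKR}, to ranks in place of coordinates. Heavy paths were used to obtain a $\log\log$ bound for another coloring problem in~\cite{KPW}.

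For a crossing flow $f$, let $r_f<r'_f$ be the smallest and largest rank on $U_f$. Let $t_f$ be the integer in $(r_f,r'_f]$ that is divisible by the largest power of two. We reserve a palette of $8w$ colors for each power $2^j\le\log m$. For each $t$, we run a separate copy of First-Fit on the intervals $P_f$ with $t_f=t$. This copy uses the palette of the largest power of two dividing $t$.

\begin{lemma}\label{lem:crossing}
This colors the crossing flows properly with $O(w\log\log m)$ colors.
\end{lemma}
\begin{proof}
Fix $t$ and an edge $e$. If $t_f=t$ and $e\in P_f$, then $U_f$ contains the lowest ancestor of $e$ of rank at least $t$. By Lemma~\ref{lem:basic}(b), each copy of First-Fit sees load at most $w$, so its palette suffices.

Now suppose that $t_f<t_g$ share the palette of $2^j$. Some multiple $t$ of $2^{j+1}$ lies strictly between them. By the choice of $t_f$ and $t_g$, we have $r'_f<t\le r_g$. The stems of $f$ and $g$ are therefore disjoint, and the flows do not conflict.
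\end{proof}

\subsection{Local flows}
Local flows on different spines do not conflict, so we fix one spine $H$. Cut $H$ into \emph{blocks}, the maximal subpaths on which $\lfloor\log_{4/3}c_z\rfloor$ is constant. There are $O(L)$ blocks.

Let $B=\lceil\sqrt{\log L}\,\rceil+1$. We build a hierarchy of \emph{segments} with root $H$. A segment with more than one block is divided into at most $B$ consecutive child segments, with numbers of blocks as equal as possible. The leaves are the blocks, and the height is $\eta=O(\log L/\log\log L)$.

A flow $f$ is \emph{inside} a segment $S$ if $D_f\cap H\subseteq S$. Every flow is inside $H$. We sort the flows into groups by following the segments that contain $a_f$ from the root downwards. If $S$ is the first of them that $f$ is not inside, then $f$ joins the \emph{exit group} of $S$. If there is no such segment, then $f$ joins the \emph{inner group} of its block.

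\begin{lemma}\label{lem:group}
Each group can be properly colored online with $24w$ colors.
\end{lemma}
\begin{proof}
Let $f$ be in the exit group of $S$. The subpath $D_f\cap H$ contains the node $p$ of $H$ just above $S$ or the node $q$ of $H$ just below $S$. In the first case $p\in U_f$. By Lemma~\ref{lem:basic}(b), the intervals $P_f$ of these flows have load at most $w$. In the second case $q\in D_f\setminus U_f$. By Lemma~\ref{lem:basic}(c), the stems of these flows are intervals of $H$ of load at most $2w$. Two copies of First-Fit use at most $8w+16w$ colors, and the coloring is proper by Lemma~\ref{lem:basic}(a).

Let $f$ be in the inner group of a block with top node $z$. Since $f$ is large, $c_z>\frac34b_f>\lambda_f$, so $z\in U_f$. The intervals $P_f$ of this group thus have load at most $w$.
\end{proof}

All groups share $B+\eta$ palettes of $24w$ colors each. We give each segment $S$ a set $A(S)$ of palettes, starting with all of them in $A(H)$. For the children $S_1,S_2,\dots$ of $S$, choose distinct palettes $\pi(S_i)\in A(S)$ and put $A(S_i)=A(S)\setminus\{\pi(S_i)\}$. This is possible because every set $A(S)$ has at least $B$ members.

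The exit group of $S$ uses $\pi(S)$. The inner group of a block $S$ uses one palette of $A(S)$. Observe that every flow inside a segment $S$ uses a palette of $A(S)$.

\begin{lemma}\label{lem:local}
Conflicting flows from different groups use different palettes.
\end{lemma}
\begin{proof}
Let $S$ be the deepest segment that both flows $f$ and $g$ are inside. It is not a leaf, since their groups differ. Let $S_f$ and $S_g$ be the children of $S$ containing $a_f$ and $a_g$.

If neither flow is inside its child, then they are in the exit groups of $S_f\ne S_g$, and $\pi(S_f)\neq\pi(S_g)$. Otherwise, say that $f$ is inside $S_f$. By Lemma~\ref{lem:basic}(a), $a_g\in D_f\cap H\subseteq S_f$. By the choice of $S$, the flow $g$ is in the exit group of $S_f$. It uses $\pi(S_f)$, whereas $f$ uses a palette of $A(S_f)$.
\end{proof}

\begin{theorem}\label{thm:static}
\rufpp\ has a deterministic $O(\rho(m,\cmax))$-competitive algorithm.
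\end{theorem}
\begin{proof}
Lemmas~\ref{lem:reduce}, \ref{lem:crossing}, \ref{lem:group} and~\ref{lem:local} give the ratio $O(\log\log m+\log L/\log\log L)$. This is $O(\rho)$ when $m\le\cmax$. When $m>\cmax$, we have $\log L\le\log\log\cmax\le\rho$, and we use Lemma~\ref{lem:known}(c).
\end{proof}

\section{An algorithm in terms of the number of flows}\label{sec:dynamic}
In this section, we color the flows with $O(w\log(2+n/w))$ colors. The algorithm consists of levels. Each level maintains a set of nodes called walls, and uses $O(w)$ colors for the flows that reach it and whose ranges avoid its walls. The other flows go on to the next level, which has at most half as many walls. We explain how walls are chosen in \S\ref{sub:walls}, describe one level in \S\ref{sub:level} and \S\ref{sub:ff}, and assemble the algorithm in \S\ref{sub:final}.

\subsection{Maintaining walls}\label{sub:walls}
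A set of nodes is \emph{closed} if it contains the lowest common ancestor of any two of its members. Let $W$ be a closed set of \emph{walls}. The components of $T-W$ are called \emph{regions}. A region $Q$ has at most one \emph{parent wall}, the parent of its top node. It also has at most one \emph{child wall}, a wall whose parent is in $Q$. Indeed, two child walls would have their lowest common ancestor in $Q$.

Procedure $\mathtt{Split}(\theta)$ starts with $W=\emptyset$ and reacts to \emph{tokens}, which are placed on nodes and never removed. While some region $Q$ holds more than $\theta$ tokens, it performs the following \emph{split}.
\begin{enumerate}
\item Choose $z\in Q$ such that each component of $Q-z$ holds at most half of the tokens of $Q$. (A weighted centroid has this property.)
\item Add $z$ to $W$. If $Q$ has a child wall $h$, add $\lca(z,h)$ as well.
\end{enumerate}
The usual potential argument for splitting, given in the appendix, shows the following.

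\begin{lemma}\label{lem:split}
The set $W$ stays closed. At all times $|W|\le4\tau/\theta$, where $\tau$ is the number of tokens placed so far.
\end{lemma}

\subsection{The walls of one level}\label{sub:level}
A level is given a growing set $Z$ of nodes, called \emph{cuts}, and a sequence of flows. Whenever a flow $f$ arrives, $Z$ is closed and $D_f\cap Z\neq\emptyset$. The level maintains its own walls $W$, and it \emph{accepts} $f$ if $D_f\cap W=\emptyset$. The range of an accepted flow lies in one region at the time of its arrival.

We represent accepted flows by intervals on certain \emph{lines}. One line is the path $1,\dots,m$. The other lines are disjoint vertical paths of $T$, called \emph{branches}. When a cut $z$ is added, those ancestors of $z$ that are not yet on a branch, if there are any, form a new branch. If the top node of this branch has a parent, that parent is the lowest common ancestor of $z$ and an earlier cut. It is therefore a cut by the time the next flow arrives.

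An accepted flow $f$ receives a type and an interval $I_f$ on arrival.
\begin{itemize}
\item If $U_f$ contains a cut, then $f$ has \emph{type 1}, and $I_f=P_f$ is an interval of the path.
\item Otherwise $f$ has \emph{type 2}, and $I_f=U_f$. In this case $D_f\setminus U_f$ contains a cut, so $a_f$ lies on a branch. The stem cannot leave this branch without containing a cut. Thus $I_f$ is an interval of the branch.
\end{itemize}
In both cases $a_f\in I_f\subseteq D_f$. An accepted flow $g$ becomes \emph{broken} when $I_g$ ceases to be contained in a single region.

The level runs $\mathtt{Split}(\theta)$ with $\theta=16\cdot85w$. Each new cut receives $85w$ tokens. After each split, every newly broken flow $g$ places one token on each end of $I_g$. Splits continue until every region holds at most $\theta$ tokens, and only then is the next flow examined.

\begin{lemma}\label{lem:load}
At any time, for every region $Q$ and node $x$, at most $17w$ accepted flows $g$ of type 1, and at most $34w$ of type 2, have $a_g\in Q$ and $x\in I_g$.
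\end{lemma}
\begin{proof}
Regions only shrink, so it suffices to consider a moment at which a flow has just been accepted. Then $Q$ contains at most $16$ cuts.

If $g$ has type 1, follow its stem up from $a_g$ to a cut. We see that $U_g$ contains a cut in $Q$ or the parent wall of $Q$. Apply Lemma~\ref{lem:basic}(b) to each of these at most $17$ nodes.

If $g$ has type 2, follow its range down from $a_g$ to a cut. We see that $D_g\setminus U_g$ contains a cut in $Q$ or the child wall of $Q$. Apply Lemma~\ref{lem:basic}(c) in the same way.
\end{proof}

\begin{lemma}\label{lem:half}
At all times, $|W|\le|Z|/2$.
\end{lemma}
\begin{proof}
Suppose that a split of $Q$ breaks $g$. Before the split, $a_g\in I_g\subseteq Q$. For some new wall $z$, the set $I_g$ contains $z$ or meets two components of $T-z$.

If $g$ has type 2, then $I_g$ is a path in $T$, so it contains $z$. If $g$ has type 1 and $z\notin P_g$, then $P_g$ lies on one side of the edge $z$. It must then meet both $X_z$ and its complement, so it contains an end edge of $X_z$.

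By Lemma~\ref{lem:load}, each new wall thus accounts for at most $3\cdot17w+34w=85w$ broken flows. Hence $\tau\le85w|Z|+170w|W|$, and Lemma~\ref{lem:split} gives $|W|\le|Z|/4+|W|/2$.
\end{proof}

\subsection{First-Fit with forgetting}\label{sub:ff}
The intervals on a line can have load far above $w$, since broken flows anchored in many different regions can cover the same node. A new flow, however, conflicts only with flows anchored in its own region. We use this to discard intervals in a way that preserves the First-Fit bound.

Let $\Lambda=34w+\theta$. The level has two palettes of $8\Lambda$ colors, one for each type. A \emph{track} is a maximal interval of a line that is contained in one region. Each track keeps a \emph{record}, which is a sequence $(\Gamma_1,\Gamma_2,\dots)$ of nonempty classes of accepted flows of its line. The tracks of a new line start with empty records. When a track is subdivided, each piece inherits a full copy of its record.

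Suppose that $f$ is accepted and that $I_f$ lies in the track $S$ of the region $Q$. Procedure $\mathtt{ForgetFit}$ changes the record of $S$ as follows.
\begin{enumerate}
\item Delete every class that contains a flow $g$ with $S\subseteq I_g$ and $a_g\notin Q$. Keep the other classes in their order.
\item Add $f$ to the first class whose intervals are all disjoint from $I_f$, and give $f$ the color of that class. If there is none, append the class $\{f\}$, and give $f$ a color of its palette that does not occur in the record.
\end{enumerate}
Flows that are deleted from a record keep their colors.

\begin{lemma}\label{lem:ff}
$\mathtt{ForgetFit}$ always finds a color, and it colors the accepted flows properly.
\end{lemma}
\begin{proof}
We show that the record of every track $S$ has the following properties.
\begin{itemize}
\item[(P1)] The flows of a class have the same color and disjoint intervals. Different classes have different colors.
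\item[(P2)] For $i<j$, every interval of $\Gamma_j$ meets an interval of $\Gamma_i$.
\item[(P3)] The record contains every accepted flow $g$ of the line such that $I_g$ meets $S$ and $a_g$ lies in the region of $S$.
\item[(P4)] The intervals of the record have load at most $\Lambda$ on the whole line.
\end{itemize}
These properties hold on a new line, which carries no flows. They survive splits, since tracks and regions only shrink. Now let $f$ be accepted, with $I_f\subseteq S\subseteq Q$. No other track of the line meets $I_f$, so only the record of $S$ needs to be checked.

Step 1 deletes whole classes, which preserves (P1), (P2) and (P4). Suppose that a class is deleted because of $g$. Then $a_g\notin Q$, and all other intervals of the class are disjoint from $I_g\supseteq S$. So (P3) is preserved too.

For (P4) in step 2, only the nodes $x\in I_f$ matter. By Lemma~\ref{lem:load}, at most $34w$ flows of the record, including $f$, cover $x$ and are anchored in $Q$. Let $g$ be any other flow of the record that covers $x$. It is broken, since $I_g$ contains both $x\in Q$ and $a_g\notin Q$. It survived step 1, so $I_g$ meets $S$ without containing it. Hence an end of $I_g$ lies in $S$, and $g$ has placed a token in $Q$. There are at most $\theta$ such flows, which proves (P4).

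After $f$ is inserted, the intervals of each class are still disjoint, and (P2) and (P3) still hold. The classes are therefore exactly those that First-Fit would produce if the intervals were presented class by class. By (P4) and Lemma~\ref{lem:known}(a), there are at most $8\Lambda$ classes, including that of $f$. So a color is available when $f$ opens a new class, and (P1) holds.

Finally, let $g$ be an earlier accepted flow of the same type that conflicts with $f$. By Lemma~\ref{lem:basic}(a), $I_g$ meets $I_f$ and $a_g\in D_f\subseteq Q$. Since branches are disjoint, the two flows lie on the same line. By (P3), $g$ is in the record, and by (P1) its color differs from that of $f$.
\end{proof}

\subsection{The complete algorithm}\label{sub:final}
Level $0$ runs $\mathtt{Split}(w)$ with one token on the anchor of every flow. Call its walls $W_0$. Level $i\ge1$ is the level described above, with cuts $Z=W_{i-1}$ and walls $W_i$. Algorithm $\mathtt{ProcLevels}$ treats an arriving flow $f$ as follows.
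\begin{enumerate}
\item Place a token on $a_f$ at level $0$, and update $W_0,W_1,\dots$ in this order.
\item Find the least $i$ with $D_f\cap W_i=\emptyset$.
\item If $i\ge1$, color $f$ by $\mathtt{ForgetFit}$ at level $i$. If $i=0$, give $f$ one of $w$ reserved colors that no conflicting flow has.
\end{enumerate}
Different levels use disjoint sets of colors.

\begin{lemma}\label{lem:levels}
$\mathtt{ProcLevels}$ colors the flows properly with $O(w\log(2+n/w))$ colors.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:split} and~\ref{lem:half}, $|W_i|\le2^{-i}\cdot4n/w$. So $W_i$ is empty for $i>\log(4n/w)$, and only $O(\log(2+n/w))$ levels are used.

If step 2 finds $i\geq1$, then $D_f$ meets the closed set $W_{i-1}$, and Lemma~\ref{lem:ff} applies. If it finds $i=0$, then all flows conflicting with $f$ are anchored in the level-$0$ region that contains $D_f$. This region holds at most $w$ tokens, one of which belongs to $f$. So a reserved color is free.
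\end{proof}

\begin{theorem}\label{thm:upper}
There is a deterministic polynomial-time online algorithm for \rufpp\ that uses
\[
O\Big(\chi\cdot\min\big(\log(2+n/\chi),\ \rho(m,\cmax)\big)\Big)
\]
rounds on every instance.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:reduce} and~\ref{lem:levels} give the first bound, and Theorem~\ref{thm:static} gives the second. Both algorithms run in polynomial time. In particular, each level has at most $2m$ tracks, and each record has at most $n$ flows.

Simulate both algorithms on the whole input, with disjoint sets of rounds. After both have processed a flow, follow the one that has used fewer rounds so far. The result is feasible, because subsets of feasible sets are feasible. At the last time an algorithm is followed, it has used no more rounds than the other. So each algorithm contributes at most the smaller of the two final counts.
\end{proof}

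\section{Lower bounds}\label{sec:lower}
In this section, we give three random inputs, one for each term of $\rho$ and one for the bound in terms of $n$. By averaging, it suffices to analyze them against a fixed deterministic algorithm. Each input is generated by a recursive procedure. Our claims about a call hold whatever flows were presented, and whatever random choices were made, before the call.

In all three inputs, capacities and slacks are integer powers of $3$, and the first edge of each flow $f$ has capacity $b_f$.

\begin{observation}\label{obs:exact}
A set of such flows is feasible if and only if no two of them conflict.
\end{observation}
\begin{proof}
We already know that a set without conflicts is feasible. Suppose that $f$ and $g$ conflict and that $f$ starts no later than $g$. Then $f$ uses the first edge of $g$. Moreover, $\lambda_g<b_f$, so $\lambda_g\le b_f/3<2b_f/3\le\sigma_f$. Thus $\sigma_f+\sigma_g>b_g$, and that edge is overloaded.
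\end{proof}

A \emph{bundle} consists of $s$ identical flows. If each bundle conflicts with at most one later bundle, then the conflict graph of the bundles is a forest, and $\chi\le2s$.

Two of the inputs use the \emph{staircase}, the path with $c_e=3^{e-1}$. For $l\le p\le r$, let $\langle l,p,r\rangle$ be the flow on the edges $p,\dots,r$ with slack $3^{l-2}$. We say that it \emph{starts} at $p$. For $p<p'$,
\begin{equation}\label{eq:hook}
\langle l,p,r\rangle\text{ and }\langle l',p',r'\rangle\text{ conflict}\iff l'\le p\text{ and }p'\le r.
\end{equation}

\subsection{The term $\log\log\min(m,\cmax)$}
Fix $k\ge1$, and let $d=2^k$ and $N=2(k+1)d^2$. Take the complete $N$-ary tree with leaves at depth $d$. The edges of our path are the nodes of this tree in preorder, and a node at depth $i$ has capacity $3^i$.

For a node $v$ and a proper ancestor $u$ of $v$, let $f(v,u)$ be the flow that uses all descendants of $v$ and has slack $c_u/3$. It starts at $v$. Two flows with different starts conflict exactly when, for one of them, say $f(v,u)$, the start of the other lies on the tree path from $v$ to $u$.

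Procedure $\mathtt{Probe}(u)$ returns a path from $u$ to a leaf. If $u$ is a leaf, it returns $u$. Otherwise it does the following.
\begin{enumerate}
\item Choose $\beta\in\{1,\dots,N\}$ uniformly at random.
\item For $i=1,\dots,\beta$, call $\mathtt{Probe}$ on the $i$th child of $u$, obtaining a path $\Pi_i$. If $i<\beta$, choose $v\in\Pi_i$ uniformly at random and present $f(v,u)$.
\item Return $u$ followed by $\Pi_\beta$.
\end{enumerate}
The input is generated by calling $\mathtt{Probe}$ on the root. The analysis ends by counting distinct sets of colors, as in the classical lower bound for shift graphs~\cite{EH}.

\begin{lemma}\label{lem:probe}
This input has $\chi\le2$. With probability at least $1/2$, the algorithm uses more than $k$ colors.
\end{lemma}
\begin{proof}
After $f(v,u)$ is presented in iteration $i$, no further flow starts in the subtree of the $i$th child of $u$. Hence all starts are different, and a later flow can conflict with $f(v,u)$ only if it starts at $u$. This gives $\chi\le2$.

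Let $C(u)$ be the current set of colors of the flows $f(\cdot,u)$. The flow $f(v,u)$ conflicts with every flow $f(\cdot,v)$, so its color is not in $C(v)$. Say that a call $\mathtt{Probe}(u)$ \emph{fails} if, when it returns, $|C(u)|\le k$ and $C(u)=C(v)$ for some $v\in\Pi_\beta$.

To bound the probability of failure, imagine running all $N$ iterations and presenting a flow in each. The real call is this run, stopped at the independent time $\beta$. Let $F_i$ be the event that, when $\Pi_i$ is returned, $|C(u)|\le k$ and $C(u)=C(v)$ for some $v\in\Pi_i$. Given $F_i$, such a node $v$ is chosen with probability at least $1/d$, and then $C(u)$ grows. The set $C(u)$ can grow from a size of at most $k$ only $k+1$ times. Therefore $\sum_i\Pr[F_i]\le(k+1)d$, and the call fails with probability at most $(k+1)d/N=1/(2d)$.

Consider the calls at the $d$ inner nodes of the path returned by the root. Whether a call is one of these is decided by choices made before it begins. So, with probability at least $1/2$, none of them fails. No flow is presented after any of them returns. If none fails, then either some set $C(u)$ has more than $k$ colors, or the $2^k+1$ sets $C(u)$ along the path are all different. In both cases more than $k$ colors are in use.
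\end{proof}

\subsection{The term $\log L/\log\log L$}
Our next bound has the same form as the one that Bartal and Leonardi~\cite{BL} proved for trees. Fix $k,s\ge1$, and take the staircase with $(2k)^k$ edges. Procedure $\mathtt{Scan}(J)$ takes an interval $J$ of $(2k)^j$ edges and returns one of them. If $j=0$, it returns the only edge. Otherwise it does the following.
\begin{enumerate}
\item Divide $J$ into equal intervals $J_1,\dots,J_{2k}$ from left to right. Choose $\beta\in\{1,\dots,2k\}$ uniformly at random.
\item For $i=1,\dots,\beta$, let $p_i=\mathtt{Scan}(J_i)$. If $i<\beta$, present a bundle $G_i$ of flows $\langle\min J_i,p_i,\max J\rangle$.
\item Return $p_\beta$.
\end{enumerate}
The input is generated by calling $\mathtt{Scan}$ on the whole path.

\begin{lemma}\label{lem:scan}
This input has $\chi\le2s$. The algorithm uses at least $ks/4$ colors in expectation.
\end{lemma}
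\begin{proof}
By induction, every flow $\langle l,p,r\rangle$ presented during $\mathtt{Scan}(J)$ has $l,p,r\in J$ and starts strictly to the left of the returned edge.

Consider a bundle $G_i$. All later flows presented during the same call have $l>\max J_i$, so they do not conflict with $G_i$. After the call returns, the next bundle, if any, starts at the returned edge, and all further bundles start to the right of $J$. So $G_i$ conflicts with at most one later bundle, and $\chi\le2s$.

A flow presented during a call is \emph{exposed} by that call if it uses the returned edge. We show by induction on $j\le k$ that the exposed flows carry at least $js/4$ colors in expectation. The case $j=0$ is trivial.

Imagine running all $2k$ iterations and presenting a bundle in each. Let $Y_i$ be the set of colors exposed by $\mathtt{Scan}(J_i)$, and let $V_i$ be the set of colors of $G_1,\dots,G_i$. The real call exposes the colors $Y_\beta\cup V_{\beta-1}$. Let $\mu$ be their expected number.

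By~\eqref{eq:hook}, the bundle $G_i$ has $s$ different colors outside $Y_i$. Exactly $|V_i|-|V_{i-1}|$ of them are outside $V_{i-1}$. Hence
\[
|Y_i\cup V_{i-1}|\ge|Y_i|+s-(|V_i|-|V_{i-1}|).
\]
Averaging over $i$ and using the induction hypothesis gives
\[
\mu\ge\frac{(j-1)s}4+s-\frac{\E|V_{2k}|}{2k}.
\]
We have $\mu\ge\frac12\E|V_k|$, because $\beta>k$ with probability $1/2$. We also have $|V_{2k}|\le|V_k|+ks$. Thus $\mu\ge(j+1)s/4-\mu/k$. Since $j\le k$, it follows that $\mu\ge\frac{k}{k+1}\cdot\frac{(j+1)s}{4}\ge\frac{js}4$.
\end{proof}

\subsection{The bound in terms of $n$}
Here we realize by flows the doubling construction of Albers and Schraink~\cite{AS}, which is related to that of Bean~\cite{Bean}. A fair coin replaces the choice of their deterministic adversary. We describe flows $\langle l,p,r\rangle$ with real coordinates. Only finitely many coordinates occur over all outcomes. Replacing them by their ranks gives flows on a staircase and preserves~\eqref{eq:hook}.

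Procedure $\mathtt{Double}(j,J)$ takes an open interval $J$ and returns an open subinterval. If $j=0$, it returns $J$. Otherwise it does the following.
\begin{enumerate}
\item Let $(x,y)=\mathtt{Double}(j-1,J)$ and $z=(x+y)/2$.
\item Let $J'=\mathtt{Double}(j-1,(x,z))$.
\item Toss a fair coin. On heads, return $J'$. On tails, present a bundle $\langle x,p,y\rangle$, where $p$ is the midpoint of $J'$, and return $(z,y)$.
\end{enumerate}

\begin{lemma}\label{lem:double}
The call $\mathtt{Double}(k,(0,1))$ presents at most $(2^k-1)s$ flows, with $\chi\le2s$. The algorithm uses at least $ks/2$ colors in expectation.
\end{lemma}
\begin{proof}
The count of flows follows from the recursion. Suppose that a call on $J$ returns $(x',y')$. By induction, each of its flows $\langle l,p,r\rangle$ has all its coordinates in the closure of $J$, has $p<x'$, and has either $r\le x'$ or $r\ge y'$. Call the flow \emph{exposed} if $r\ge y'$. On heads, the exposed flows are those of the two subcalls. On tails, they are those of the first subcall together with the new bundle.

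The flows of the second subcall and of the new bundle have $l\ge x$, so they do not conflict with flows of the first subcall. The new bundle conflicts with exactly the exposed flows of the second subcall, and these then cease to be exposed. By induction, within a call, an exposed bundle conflicts with no later bundle and any other bundle conflicts with at most one. So $\chi\le2s$.

Let $Y$ and $Y'$ be the sets of colors exposed by the two subcalls. Let $C$ be the set of colors that the new bundle would receive on tails. Since $C\cap Y'=\emptyset$ and $|C|=s$,
\[
|Y\cup Y'|+|Y\cup C|\ge|Y|+|Y'|+s.
\]
The call exposes $Y\cup Y'$ or $Y\cup C$, each with probability $1/2$. By induction, a call with parameter $j$ exposes at least $js/2$ colors in expectation.
\end{proof}

\subsection{Optimality of the algorithms}
\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(a)] For all $m$ and $\cmax$, there is a path with at most $m$ edges and capacities in $[1,\cmax]$ on which every randomized online algorithm has competitive ratio $\Omega(\rho(m,\cmax))$.
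\item[(b)] For all integers $s\ge1$ and $n\ge2s$, there is a path on which every randomized online algorithm uses $\Omega(s\log(2+n/s))$ rounds in expectation on some input with at most $n$ flows and $\chi\le2s$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) It suffices to match the larger term of $\rho$, and we may assume that this term exceeds any fixed constant. The path of Lemma~\ref{lem:probe} has at most $N^{d+1}$ edges and capacities at most $3^d$. Both numbers are $2^{2^{O(k)}}$, so we can take $k=\Omega(\log\log\min(m,\cmax))$. The ratio is then at least $k/4$.

The path of Lemma~\ref{lem:scan} is allowed when $(2k)^k\le\min(m,\log_3\cmax)$, so we can take $k=\Omega(\log L/\log\log L)$. The ratio is then at least $k/8$.

(b) Apply Lemma~\ref{lem:double} with $k=\lfloor\log(n/s)\rfloor$.
\end{proof}

\section{Concluding remarks}
We have determined the competitive ratio of online \rufpp\ up to a constant factor, both as a function of $(m,\cmax)$ and as a function of $(n,\chi)$. Two finer questions are not settled here. First, suppose that $n$, $m$ and $\cmax$ are all prescribed, and let $M=\min(n,L)$. Theorem~\ref{thm:upper} and Lemma~\ref{lem:scan} with $s=1$ place the ratio between $\Omega(\log M/\log\log M)$ and $O(\log M)$, but we do not know its order for every triple. Second, the inputs of Lemma~\ref{lem:probe} have $\chi\le2$. That bound survives an absolute additive constant in the definition of competitiveness, but it does not apply if the additive term may depend on the path. The bound of Lemma~\ref{lem:scan} holds under either definition, since $s$ is arbitrary.

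\appendix
\section{Deferred proofs}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
By Lemma~\ref{lem:known}(b), the small flows can be scheduled separately in $O(\chi)$ rounds.

We claim that the large flows have depth at most $8\chi$. Consider large flows of one feasible set whose rectangles contain $(e,y)$. Among those with a bottleneck edge at or to the left of $e$, choose $g$ with such an edge $e'$ closest to $e$. The others all use $e'$, so their sizes add up to at most $\lambda_g<y$. Each of them has size more than $y/4$, so there are at most three of them besides $g$. The same argument applies on the right of $e$, which proves the claim.

Start with $w=1$. Whenever an arriving flow raises the depth of the large flows above $w$, double $w$ and restart the coloring algorithm from this flow with fresh colors. The final value of $w$ is at most $16\chi$. In the first case of the lemma, the total number of colors is a geometric sum. In the second case, it is of order
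\[
\sum_{j\ge0}\frac w{2^j}\log\Big(2+\frac{2^jn}w\Big)\le\sum_{j\ge0}\frac w{2^j}\Big(j+\log\Big(2+\frac nw\Big)\Big)=O\Big(w\log\Big(2+\frac nw\Big)\Big).
\]
Since $x\log(2+n/x)$ increases with $x$, this is $O(\chi\log(2+n/\chi))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Consider a split of $Q$ at $z$, and let $q$ be the top node of $Q$. The new walls lie in $Q$, and if there are two, one is an ancestor of the other. Let $v$ be a new wall and $u$ an old one. If $u\in X_q$, then $u$ is a descendant of the child wall $h$, and $\lca(v,u)=\lca(z,h)$ is a new wall. Otherwise $Q$ has a parent wall $p$, and $\lca(v,u)=\lca(p,u)$ is an old wall. So $W$ stays closed.

Let $t(Q)$ be the number of tokens in a region $Q$, and put $\Phi=\sum_Q\max(0,t(Q)-\theta/2)$. A new token raises $\Phi$ by at most $1$. Suppose that a region with $t>\theta$ tokens is split. It contributed $t-\theta/2$, and each new region has at most $t/2$ tokens. If at most one new region has a positive contribution, their total contribution is at most $(t-\theta)/2$. Otherwise it is at most $t-\theta$. In both cases $\Phi$ falls by at least $\theta/2$. Hence there are at most $2\tau/\theta$ splits, and each adds at most two walls.
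\end{proof}

\end{document}
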